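\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\SS{\mathbb{S}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cP{\mathcal{P}}

\begin{document}

\title{Groemer's inequality for ball-convex bodies in higher dimensions}
\author{Claude}
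\date{Autonomous unpublished manuscript}
\subjclass{Primary: 52A22, 60D05; Secondary: 52A40, 52A01}
\keywords{Sylvester's problem, Groemer's inequality, ball-convexity, random polytope, affine surface area}

\begin{abstract}
We study the expected volume of the $R$-ball-convex hull of $n$ uniform random points in an $R$-ball-convex body in $\RR^d$. In the plane, Steiner symmetrisation shows that the disc minimises it at given area. For $d\geq3$ this method fails.

We prove that in every dimension the ball is the unique minimiser at given volume, once $n$ exceeds a threshold that depends only on $d$ and on the ratio of $R$ to the volume radius. Equivalently, the ball maximises the expected number of vertices. The inequality comes with a stability term of optimal order.

We also prove the isoperimetric inequality for the ball-convex analogue of affine surface area in all dimensions, with its equality case, and we extend Sch\"utt's limit theorem to arbitrary ball-convex bodies.
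\end{abstract}

\maketitle

\section{Introduction and Main Results}

Sylvester's problem asks how the number of vertices of a random polytope depends on the convex body from which its points are drawn. By Efron's identity, the mean of this number is determined by the expected volume of the polytope. Blaschke \cite{Bla} showed that ellipses minimise the expected area of a random triangle among convex bodies of given area. Groemer \cite{Gro} proved the corresponding statement for ellipsoids, for all $d$ and all $n\geq d+1$ points. Both proofs use Steiner symmetrisation.

This paper concerns the same extremal problem with half-spaces replaced by balls of a fixed radius $R$. We write $\conv_R(A)$ for the intersection of the closed balls of radius $R$ that contain $A\subset\RR^d$. A convex body $K$ is \emph{$R$-ball-convex} if $\conv_R(K)=K$; see \cite{BLNP} for the basic theory. For independent uniform random points $X_1,\dotsc,X_n$ in $K$, put
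\[
[K]_n^R:=\conv_R\{X_1,\dotsc,X_n\},\qquad r_K:=\bigl(\vol_d(K)/\kappa_d\bigr)^{1/d},
\]
where $\kappa_d$ is the volume of the unit ball $B^d$.

The asymptotic study of $[K]_n^R$ in smooth bodies was carried out by Fodor, Kevei and V\'igh \cite{FKV} in the plane and by Fodor \cite{Fod} in higher dimensions. Paouris and Pivovarov \cite{PP} proved isoperimetric inequalities for the dual object, the intersection of balls with random centres. Recently Bak\'o-Szab\'o, Besau and Fodor \cite{BBF} showed that for $d=2$ all moments of $\vol_2([K]_n^R)$ are minimised by the disc of the same area. For $d\geq3$ they obtained the case $n=2$ from a theorem of Pfiefer \cite{Pfi}.

The restriction on the dimension has a geometric reason. Artstein-Avidan and Florentin \cite{AAF} found a ball-convex body $K\subset\RR^3$ with a Steiner symmetral $K'$ that is not ball-convex. For large $n$ one then has $\EE\vol_3([K']_n^R)>\vol_3(K)>\EE\vol_3([K]_n^R)$. Thus the monotonicity on which the classical proof rests is false.

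\subsection{A Groemer-type inequality in every dimension}

Our main result is that the ball is nevertheless extremal for all large samples. We measure the distance of $K$ from a ball by
\[
\mathcal A(K):=\min_{z\in\RR^d}\frac{\vol_d\bigl(K\triangle(r_KB^d+z)\bigr)}{\vol_d(K)}.
\]

\begin{theorem}[Groemer-type inequality for the ball-convex hull]\label{thm:main}
Let $d\geq3$ and $0<r<R$. There are $n_0$ and $c>0$, depending only on $d$ and $R/r$, such that for every $n\geq n_0$ and every $R$-ball-convex body $K\subset\RR^d$ with $r_K=r$,
\[
\EE\vol_d([K]_n^R)\geq\EE\vol_d([rB^d]_n^R)+c\,n^{-\frac2{d+1}}\vol_d(K)\,\mathcal A(K)^2 .
\]
In particular, the ball is the unique minimiser.
\end{theorem}

No smoothness is assumed, and $n_0$ does not depend on the shape of $K$. The case $r=R$ is trivial, since then $K$ is a ball. Theorem~\ref{thm:limit} below, applied to ellipsoids close to a ball, shows that neither the power of $n$ nor the exponent of $\mathcal A(K)$ can be improved. We do not settle the range $3\leq n<n_0$, nor the higher moments; see Section~\ref{sec:discussion}.

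The number $f_0$ of vertices satisfies the ball-convex Efron identity \cite[Sec.~3]{BBF}
\[
\EE f_0([K]_{n+1}^R)=(n+1)\Bigl(1-\frac{\EE\vol_d([K]_n^R)}{\vol_d(K)}\Bigr).
\]
This gives the following form of the theorem.

\begin{corollary}[the ball maximises the mean vertex number]
Under the hypotheses of Theorem~\ref{thm:main}, $\EE f_0([K]_{n+1}^R)\leq\EE f_0([r_KB^d]_{n+1}^R)$, with equality if and only if $K$ is a ball.
\end{corollary}

\subsection{Isoperimetric inequality for the ball-convex affine surface area}

Let $k_1,\dotsc,k_{d-1}$ be the principal curvatures of $\partial K$. They exist almost everywhere and are at least $1/R$. The functional
\[
\as^R(K):=\int_{\partial K}\prod_{i=1}^{d-1}\Bigl(k_i-\frac1R\Bigr)^{\frac1{d+1}}\dint S
\]
appears in \cite{FKV} for $d=2$. In general it was obtained from floating bodies by Sch\"utt, Werner and Yalikun \cite{SWY}. For $R=\infty$ it is the affine surface area $\as(K)$. We write $S(K)$ for the surface area.

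\begin{theorem}[isoperimetric inequality for $\as^R$]\label{thm:iso}
Let $d\geq2$ and $\alpha:=\frac{d+1}{d-1}$. Every $R$-ball-convex body $K\subset\RR^d$ satisfies
\begin{equation}\label{eq:three}
\as^R(K)^\alpha+\frac1R\,S(K)^\alpha\leq\as(K)^\alpha .
\end{equation}
Consequently,
\begin{equation}\label{eq:iso}
\as^R(K)\leq\as^R(r_KB^d)=d\kappa_d\,r_K^{\frac{d(d-1)}{d+1}}\Bigl(1-\frac{r_K}R\Bigr)^{\frac{d-1}{d+1}},
\end{equation}
with equality if and only if $K$ is a ball.
\end{theorem}

Inequality \eqref{eq:iso} was proved in \cite{BBF} for $d=2$ and $K$ of class $C^2_+$, without the equality case, and its validity for $d\geq3$ was posed there as an open question. It implies the bound $\as^R(K)\leq\as(r_KB^d)$ of \cite{SWY} and the bound $\as^R(K)\leq\as^R(\frac{dR}{d+1}B^d)$ of Artstein-Avidan and Chor \cite{AAC}.

\subsection{The missed volume of an arbitrary ball-convex body}

The two results are linked by a limit theorem.

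\begin{theorem}[limit theorem]\label{thm:limit}
Let $d\geq2$. There is a constant $c_d>0$ such that every $R$-ball-convex body $K\subset\RR^d$ satisfies
\[
\lim_{n\to\infty}\Bigl(\frac n{\vol_d(K)}\Bigr)^{\frac2{d+1}}\bigl(\vol_d(K)-\EE\vol_d([K]_n^R)\bigr)=c_d\as^R(K).
\]
If $K_n\to K$ are $R$-ball-convex bodies of the same volume, then the upper limit of this expression, with $K_n$ in place of $K$, is at most $c_d\as^R(K)$.
\end{theorem}

For the ordinary convex hull the first statement is due to Sch\"utt \cite{Schu}, and for smooth planar bodies it is contained in \cite{FKV}. The second statement parallels Lutwak's theorem on the upper semicontinuity of affine surface area \cite{Lut}.

\subsection{Outline of the paper}

Section~\ref{sec:background} describes the hull as a union of balls and introduces a parabolic model. Theorems~\ref{thm:iso} and~\ref{thm:limit} are proved in Sections~\ref{sec:iso} and~\ref{sec:limit}. Together they reduce Theorem~\ref{thm:main} to a neighbourhood of the ball. This division into a compactness step and a nearly spherical step is familiar from work on the isoperimetric inequality \cite{Fug,CL}.

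The main difficulty is that the neighbourhood must not shrink as $n$ grows. In place of Steiner symmetrisation we average the body over small rotations. The volume of the hull is not convex under this operation. In Section~\ref{sec:radial} we show that the loss is outweighed, at all high frequencies, by a gain from points that are about to enter or leave the set of vertices. The remaining finitely many frequencies are treated in Section~\ref{sec:smooth}. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:discussion} contains open questions.

\section{Background on $R$-ball-convexity}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm, $B(z,\rho)$ for the closed ball with centre $z$ and radius $\rho$, and $\SS$ for the unit sphere of $\RR^d$. Standard facts on convex bodies can be found in \cite{Sch}. By scaling, we assume that the bodies from which we sample have volume $\kappa_d$. We put
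\[
m:=d-1,\quad\lambda:=\frac1R,\quad\eps:=\Bigl(\frac{\kappa_d}n\Bigr)^{\frac1{d+1}},\quad W_n(K):=\kappa_d-\EE\vol_d([K]_n^R).
\]
The positive constants $c,C$ may change from line to line and do not depend on $n$. From Section~\ref{sec:radial} on, they depend only on $d$ and $R$ unless we say otherwise.

\subsection{The hull as a union of balls}

Let $A=\{x_i\}$ be a finite subset of an open ball of radius $R$. For a probability vector $w=(w_i)$ set
\[
\bar x:=\sum_iw_ix_i,\qquad\sigma^2:=\sum_iw_i|x_i-\bar x|^2,\qquad B_w:=B\bigl(\bar x,R-\sqrt{R^2-\sigma^2}\bigr).
\]
The radius of $B_w$ is at least $\lambda\sigma^2/2$. The next lemma is a variant of Carath\'eodory's theorem for ball hulls, compare \cite[Sec.~5]{BLNP}.

\begin{lemma}\label{lem:balls}
\textup{(a)} $B_w\subset\conv_R(A)$ for every $w$.

\textup{(b)} Let $x\in\partial\conv_R(A)$. There are a ball $B(z,R)\supset A$ and a vector $w$, supported by at most $d$ points of $A\cap\partial B(z,R)$, such that $B_w$ touches $\partial B(z,R)$ at $x$.
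\end{lemma}

\begin{proof}
If $A\subset B(z,R)$, then $|\bar x-z|^2+\sigma^2=\sum_iw_i|x_i-z|^2\leq R^2$. Hence $B_w\subset B(z,R)$, which is (a).

For (b), let $z$ maximise $|x-z|$ on the convex body $\bigcap_iB(x_i,R)$. The maximum equals $R$, and $z-x$ is an outer normal vector at $z$. It is therefore a positive combination of at most $d$ of the vectors $z-x_i$ of length $R$. Normalising the coefficients gives $w$. Then $\bar x-z$ is a positive multiple of $x-z$ and has length $\sqrt{R^2-\sigma^2}$.
\end{proof}

We fix a measurable choice in (b). We call $B(z,R)$ the \emph{supporting ball} at $x$ and the points with $w_i>0$ the \emph{active points}. By the lemma, the support function of the hull is the maximum of those of the balls $B_w$. Hence, on configurations in a fixed ball of radius less than $R$, the volume of the hull is Lipschitz in each point, with a constant independent of the number of points.

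\subsection{The parabolic model}

We use the parabolic scaling that is standard for random polytopes, see \cite{CSY}. Let $\Pi=\{(x_i,h_i)\}$ be a Poisson process of unit intensity in $\RR^m\times[0,\infty)$. For a positive definite matrix $G$, linear programming duality gives
\begin{equation}\label{eq:DG}
D_G:=\min_{\sum w_ix_i=0}\sum_iw_i\bigl(\tfrac12\langle Gx_i,x_i\rangle+h_i\bigr)
=\max_{p\in\RR^m}\min_i\bigl(\tfrac12\langle Gx_i,x_i\rangle+h_i-\langle p,x_i\rangle\bigr),
\end{equation}
where $w$ runs through finitely supported probability vectors.

We say that a configuration \emph{surrounds at scale $t$} if it has a point in each of the $2m$ boxes $\{|x\pm te_j|\leq t/(4m),\ 0\leq h\leq t^2\}$. In that case, for every $p$, one of these points has $\langle p,x_i\rangle\geq t|p|/(2\sqrt m)$. Since $D_G\geq0$, it follows that $D_G\leq Ct^2$, that a maximising $p$ has $|p|\leq Ct$, and that the points with positive optimal weight satisfy $|x_i|^2+h_i\leq Ct^2$. The process $\Pi$ fails to surround at scale $t$ with probability at most $Ce^{-ct^{d+1}}$.

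Put $c_d:=\EE D_I$. The volume preserving maps $(x,h)\mapsto(Ax,h/\det A)$ show that $\EE D_G=c_d(\det G)^{1/(d+1)}$. With the optimal weights for $G$, define
\[
T_G(M):=\EE\sum_iw_i\bigl(\tfrac12\langle Mx_i,x_i\rangle+h_i\bigr).
\]
This affine function of $M$ majorises $\EE D_M$ and agrees with it at $M=G$, so it is the tangent there. Hence
\begin{equation}\label{eq:tangent}
T_G(M)=c_d(\det G)^{\frac1{d+1}}\,\frac{2+\tr(G^{-1}M)}{d+1},\qquad\inf_GT_G(M)=c_d(\det M)^{\frac1{d+1}},
\end{equation}
the second identity holding for all positive semidefinite $M$.

\section{The isoperimetric inequality}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The geometric mean is superadditive, so
\[
\prod_i(k_i-\lambda)^{1/m}+\lambda\leq\prod_ik_i^{1/m}.
\]
With $u:=\prod_i(k_i-\lambda)^{1/(d+1)}$, this says that the vector $(u,\lambda^{1/\alpha})\in\RR^2$ has $\ell_\alpha$-norm at most $\prod_ik_i^{1/(d+1)}$. Integration over $\partial K$ and the triangle inequality give \eqref{eq:three}. Balls give equality.

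The affine isoperimetric inequality $\as(K)\leq\as(r_KB^d)$ holds for all convex bodies \cite[Sec.~10.5]{Sch}. Therefore
\begin{equation}\label{eq:deficit}
\as^R(K)^\alpha\leq\as^R(r_KB^d)^\alpha-\lambda\bigl(S(K)^\alpha-S(r_KB^d)^\alpha\bigr).
\end{equation}
The classical isoperimetric inequality now yields \eqref{eq:iso} and its equality case.
\end{proof}

\section{The limit theorem}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Upper bound.} Let $K_n\to K$ and define measures by
\[
\mathfrak m_n(E):=\eps^{-2}\,\EE\vol_d\bigl(E\cap K_n\setminus[K_n]_n^R\bigr).
\]
Each compact subset of the interior of $K$ lies in the hull with probability $1-O(e^{-cn})$. Thus the measures concentrate at $\partial K$.

Fix Cartesian coordinates in $\RR^m\times\RR$. Let $f$ and $f_n$ be the convex functions whose graphs are the lower boundaries of $K$ and $K_n$. Let $\chi\geq0$ be smooth, with compact support in the interior of the domain of $f$. Fix $G$ and $t>1$, and put $\eps':=t\eps$. With probability $1-O(e^{-cn})$, the sample contains a Poisson process of intensity $\eps'^{\,-(d+1)}$ in $K_n$. In a slab of fixed thickness above the graph of $f_n$, near the support of $\chi$, this process is the image of $\Pi$ under $(x,h)\mapsto(\eps'x,f_n(\eps'x)+\eps'^2h)$.

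Given $x$, translate $\Pi$ so that $x/\eps'$ becomes the origin, and take the optimal weights in \eqref{eq:DG}. The law of $(w_i,x_i,h_i)_i$ does not depend on $x$. We discard the event that a point of positive weight has $|x_i|^2+h_i>\eps^{-1}$, whose probability is $o(\eps^2)$. By Lemma~\ref{lem:balls}(a), the vertical gap between $f_n(x)$ and the hull is at most
\[
\sum_iw_i\Bigl(f_n(x+\eps'x_i)-f_n(x)+\eps'^2h_i-\frac\lambda2\,\eps'^2|x_i|^2\Bigr).
\]
Integrate against $\chi$ and move the translations from $f_n$ to $\chi$. Since $\sum_iw_ix_i=0$ and $f_n\to f$ locally uniformly, Taylor's formula for $\chi$ gives, after letting $t\downarrow1$,
\begin{equation}\label{eq:gap}
\limsup_{n\to\infty}\eps^{-2}\int\chi(x)\,\EE[\text{gap at }x]\dint x\leq\int\chi\;T_G(D^2f-\lambda I).
\end{equation}
Here $D^2f$ is the Hessian measure of $f$.

Finitely many such charts cover $\partial K$, so the $\mathfrak m_n$ have bounded mass. Let $\mathfrak m$ be a weak limit point. Taking $G=\tau I$ with $\tau\to\infty$ in \eqref{eq:tangent} and \eqref{eq:gap} shows that $\mathfrak m$ has no singular part with respect to surface measure.

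Now apply \eqref{eq:gap} with countable dense sets of coordinate systems and of matrices $G$. At almost every boundary point we may let the coordinates converge to tangent coordinates. The density of $\mathfrak m$ is then at most $\inf_GT_G(\mathrm{II}-\lambda I)$, where $\mathrm{II}$ is the second fundamental form. By \eqref{eq:tangent}, $\mathfrak m(\partial K)\leq c_d\as^R(K)$.

\emph{Lower bound.} Let $\partial K$ be twice differentiable at $y$, with $G:=\mathrm{II}-\lambda I$ positive definite. The supporting $R$-ball of $K$ at $y$ touches $K$ only at $y$. Indeed, a second point of contact would give an arc of curvature $\lambda$ in $\partial K$ starting at $y$.

Rescale the tangent directions at $y$ by $\eps^{-1}$ and the inner normal direction by $\eps^{-2}$. On bounded sets, the sample converges in total variation to a unit Poisson process above the graph of $\frac12\langle\mathrm{II}\,x,x\rangle$. The graphs of $a+\langle p,x\rangle+\frac\lambda2|x|^2$ are limits of spheres of radius $R$. The caps that these spheres cut from $K$ shrink to $y$, and by Taylor's formula at $y$ they stay bounded after rescaling. So whenever $a<D_G$, the ball corresponding to $a$ and to the optimal $p$ in \eqref{eq:DG} eventually contains the whole sample.

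Fix an interior point of $K$. The ray from this point to $y$ becomes vertical under the rescaling. Hence the normal component of the gap along this ray has expectation at least $(\EE D_G-o(1))\eps^2$. Polar coordinates and Fatou's lemma give $\liminf\eps^{-2}W_n(K)\geq c_d\as^R(K)$.
\end{proof}

\section{Radial perturbations of a nearly spherical body}\label{sec:radial}

From now on $d\geq3$, $R>1$, and $n$ is large. We give a point $x$ the coordinates $\theta=x/|x|$ and $s=|x|^d/d$, in which Lebesgue measure is $\mathrm d\theta\dint s$. For a small function $\phi$ on $\SS$ with mean zero, the set
\[
K_\phi:=\{(\theta,s):s\leq1/d+\phi(\theta)\}
\]
has volume $\kappa_d$. It need not be convex. We write $\|\phi\|_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant.

For a function $\delta$ on $\SS$, let $\omega_\delta(t)^2$ be the integral over $\theta\in\SS$ of the mean of $(\delta(\theta')-\delta(\theta))^2$ over the points $\theta'$ at angle $t$ from $\theta$. Define the Dirichlet energy at scale $\eps$ by
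\[
\cD(\delta):=\eps^{-2}\sup_{0\leq t\leq\eps}\omega_\delta(t)^2 .
\]
The geodesic flow preserves measure, so $\omega_\delta(t\pm t')\leq\omega_\delta(t)+\omega_\delta(t')$. This has two consequences:
\begin{equation}\label{eq:omega}
\omega_\delta(t)^2\leq(t+\eps)^2\,\cD(\delta),\qquad\cD(\delta)\leq C\eps^{-3}\int_I\omega_\delta(t)^2\dint t,
\end{equation}
where $I$ is any interval of length $c\eps$. Moreover $\sqrt{\cD}$ is a rotation invariant seminorm, $\cD(\delta)\leq\|\nabla\delta\|_2^2$, and $\|\delta\|_2^2\leq C\cD(\delta)$ if $\delta$ has mean zero.

The aim of this section is the following substitute for concavity of $\phi\mapsto W_n(K_\phi)$.

\begin{proposition}\label{prop:concave}
There is $\eta>0$ with the following property. For every $\psi$ of mean zero with $\|\psi\|_{C^2}\leq\eta$ there is a continuous linear functional $L=L_{n,\psi}$ on $C(\SS)$ such that
\[
W_n(K_\phi)\leq W_n(K_\psi)+L(\delta)-\eps^2\cD(\delta)+C\eps^2\|\delta\|_2^2+Ce^{-cn}
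\]
for all $\phi$ of mean zero with $\|\phi\|_{\Lip}\leq\eta$, where $\delta:=\phi-\psi$.
\end{proposition}

\subsection{Moving the active points}

We begin with a deterministic estimate. Let $\eta_0>0$ be sufficiently small, and let $A\subset(1+\eta_0)B^d$ be a finite set with $(1-\eta_0)B^d\subset\conv_R(A)$. Let $x=\rho\theta$ be a boundary point of the hull that is not in $A$, with active points $x_i=r_i\theta_i$ and weights $w_i$. For real numbers $\delta_i$ put
\[
\mu_i:=\frac{w_ir_i}{\sum_jw_jr_j},\qquad\ell:=\max_i|x_i-x|,\qquad\cE:=\max_{i,j}(\delta_i-\delta_j)^2+\ell^2\max_i\delta_i^2 .
\]

\begin{lemma}\label{lem:move}
We have $|\sum_i\mu_i\theta_i-\theta|\leq C\ell^2$. Moreover, there is a linear form $\Lambda$ with
\begin{equation}\label{eq:Lambda}
\Bigl|\Lambda(\delta)-\sum_i\mu_i\delta_i\Bigr|\leq C\ell\sqrt{\cE}
\end{equation}
and with the following property. Add $\delta_i$ to the $s$-coordinate of $x_i$, where $|\delta_i|\leq\eta_0$ and $|\delta_i-\delta_j|\leq\eta_0|x_i-x_j|$. Then the hull of the moved points contains a point in direction $\theta$ whose $s$-coordinate is at least $\rho^d/d+\Lambda(\delta)-C\cE$.
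\end{lemma}

\begin{proof}
Add $t\delta_i$ to the $s$-coordinates, $0\leq t\leq1$. Keep the $\mu_i$ fixed, and use the weights $w_i=\mu_i/(r_iH)$, where $H:=\sum_i\mu_i/r_i$. Write $\sum_i\mu_i\theta_i=Z\theta+v$ with $v\perp\theta$. Then $Z$ and $v$ do not depend on $t$, and $\bar x=(Z\theta+v)/H$. Furthermore
\[
q:=H^2\sigma^2=\frac12\sum_{i,j}\mu_i\mu_j\frac{|x_i-x_j|^2}{r_ir_j}
=\sum_{i,j}\mu_i\mu_j\Bigl(\cosh\log\frac{r_i}{r_j}-\langle\theta_i,\theta_j\rangle\Bigr).
\]
The ball $B_w$ has radius $u/H$, where $u:=q/(HR+\sqrt{H^2R^2-q})$. Its outermost point in direction $\theta$ has $s$-coordinate
\[
F(t):=\tfrac1d\,H^{-d}(Z+\xi)^d,\qquad\xi:=\sqrt{u^2-|v|^2}.
\]

At $t=0$ this point is $x$. The supporting ball contains $(1-\eta_0)B^d$, so its normal at $x$ is close to $\theta$, and $|v|\leq u(0)/2$. By the assumptions on the $\delta_i$, the quantities $H$ and $q$ change only by a factor $1+O(\eta_0)$. Hence $\xi$, $u$ and $q$ are comparable for all $t$, and they are $O(\ell^2)$. Since $Z=1+O(\ell^2)$, the first assertion follows.

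Put $\gamma_i:=\dot r_i/r_i=\delta_i/r_i^d$. Then $\dot\gamma_i=-d\gamma_i^2$ and $(\gamma_i-\gamma_j)^2+q\gamma_i^2\leq C\cE$. Differentiation gives
\[
\frac{\mathrm d}{\mathrm dt}H^{-d}=dH^{-d}\sum_iw_i\gamma_i,\qquad
\frac{\mathrm d^2}{\mathrm dt^2}H^{-d}=-\binom{d+1}2H^{-d}\sum_{i,j}w_iw_j(\gamma_i-\gamma_j)^2 .
\]
The second formula for $q$ and the Cauchy--Schwarz inequality give $|\dot q|\leq C\sqrt{q\cE}$ and $|\ddot q|\leq C\cE$. As $u/q$ is a smooth function of $(H,q)$, the same bounds hold for $\dot u$ and $\ddot u$. They also hold for $\dot\xi$ and $\ddot\xi$, because $|\ddot\xi|\leq C(|\ddot u|+\dot u^2/u)$. Altogether $|\ddot F|\leq C\cE$. By Lemma~\ref{lem:balls}(a), the last assertion holds with $\Lambda(\delta):=\dot F(0)$.

Finally,
\[
\dot F(0)=\sum_i\mu_i\delta_i\,\frac{(\rho/r_i)^{d+1}}{\rho H}+O(\ell\sqrt\cE).
\]
We have $\rho/r_i=1+O(\ell)$ and $\sum_i\mu_i\rho/r_i=\rho H=1+O(\ell^2)$. So the fractions equal $1+O(\ell)$, and their $\mu$-mean is $1+O(\ell^2)$. This proves \eqref{eq:Lambda}.
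\end{proof}

\subsection{The loss}

Let $\psi,\phi,\delta$ be as in Proposition~\ref{prop:concave}, with $\eta$ much smaller than $\eta_0$. The \emph{depth} of $(\theta,s)\in K_\psi$ is $h:=1/d+\psi(\theta)-s$. By Blaschke's rolling theorem, at each boundary point $K_\psi$ contains a tangent ball of radius $1/2$ and lies in a tangent ball of radius $R_1:=(1+R)/2$.

The map $(\theta,s)\mapsto(\theta,s+\delta(\theta))$ preserves volume. We can therefore couple the samples in $K_\psi$ and $K_\phi$ so that every point of depth at most $1/(2d)$ is moved by this map. The event $\cG$ that $[K_\psi]_n^R\supset(1-\eta_0)B^d$ has probability $1-O(e^{-cn})$. On $\cG$ all active points are moved in this way.

Let $s(\theta)$ and $s'(\theta)$ be the largest $s$-coordinates of the two hulls in direction $\theta$. On $\cG$, Lemma~\ref{lem:move} with $\delta_i=\delta(\theta_i)$ shows that
\[
\Gamma_\theta:=s'(\theta)-s(\theta)-\Lambda_\theta(\delta)+C\cE_\theta\geq0 .
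\]
Put $L(\delta):=-\int\EE[\mathbf 1_\cG\Lambda_\theta(\delta)]\dint\theta$. The second hull contains the origin with probability $1-O(e^{-cn})$, so
\begin{equation}\label{eq:split}
W_n(K_\phi)\leq W_n(K_\psi)+L(\delta)+\int_\SS\EE\bigl[\mathbf 1_\cG(C\cE_\theta-\Gamma_\theta)\bigr]\dint\theta+Ce^{-cn}.
\end{equation}

\begin{lemma}\label{lem:loss}
$\int_\SS\EE[\mathbf 1_\cG\cE_\theta]\dint\theta\leq C\eps^2\bigl(\cD(\delta)+\|\delta\|_2^2\bigr)$.
\end{lemma}

\begin{proof}
Let $B(z,R)$ be the supporting ball at the boundary point $x$ in direction $\theta$. Let $y$ be the point of $K_\psi$ farthest from $z$, and put $t:=|y-z|-R$. On $\cG$ we have $t\leq C\eta_0$. Comparison with the two tangent balls at $y$ gives two facts:
\begin{enumerate}
\item[(i)] The point $x$ and the active points have depth at most $Ct$ and lie within $C\sqrt t$ of $y$.
\item[(ii)] The points of depth at most $ct$ whose direction is within $c\sqrt t$ of that of $y$ lie outside $B(z,R)$. Hence none of them is a sample point.
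\end{enumerate}
If $2^j\leq t/\eps^2<2^{j+1}$, the empty set in (ii) contains one of a bounded number of deterministic boxes of volume $c(2^j\eps^2)^{(d+1)/2}$. Summing over $j$ gives $\PP(\cG,\ t\geq u\eps^2)\leq Ce^{-cu}$. This remains true conditionally on the position of one sample point.

By (i), we get $\EE[\mathbf 1_\cG\ell^2]\leq C\eps^2$. Also, a sample point with direction $\theta'$ and depth $h$ is active, on $\cG$, with conditional probability at most $C\exp(-c(|\theta'-\theta|^2+h)/\eps^2)$. Since
\[
\cE_\theta\leq C\sum_{i\text{ active}}(\delta(\theta_i)-\delta(\theta))^2+2\ell^2\delta(\theta)^2,
\]
it follows that
\[
\EE[\mathbf 1_\cG\cE_\theta]\leq C\eps^{-m}\int_\SS e^{-c|\theta'-\theta|^2/\eps^2}(\delta(\theta')-\delta(\theta))^2\dint\theta'+C\eps^2\delta(\theta)^2 .
\]
Integrate over $\theta$ and use the first inequality in \eqref{eq:omega}.
\end{proof}

\subsection{The gain}

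We now bound $\Gamma_\theta$ from below.

\begin{lemma}\label{lem:gain}
If $T>0$ and $T\|\delta\|_\infty\leq1$, then
\[
\int_\SS\EE[\mathbf 1_\cG\Gamma_\theta]\dint\theta\geq\eps^2\bigl((cT-C)\cD(\delta)-C(1+T^2)\|\delta\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a local pattern.} Fix a small constant $c_*>0$. Call directions $\theta_0,\dotsc,\theta_d$ a \emph{pattern at $\theta$} if they lie within $2\eps$ of $\theta$ and the following two conditions hold. First, $|\theta_0-\theta|\leq c_*\eps$. Second, the projections of $\theta_1,\dotsc,\theta_d$ onto $\theta_0^\perp$ are within $c_*\eps$ of the vertices of some regular simplex with centre $0$ and circumradius $\eps$. Let $\beta_i$ and $\beta_i'$ be the barycentric coordinates of $0$ and of the projection of $\theta$ with respect to these $d$ projections. All of them are close to $1/d$. Put $\delta_i:=\delta(\theta_i)$ and
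\[
\zeta:=\eps^{-2}\Bigl(\delta_0-\sum_{i=1}^d\beta_i\delta_i\Bigr),\qquad
E^2:=\eps^{-2}\max_{i,j}(\delta_i-\delta_j)^2+\max_i\delta_i^2\leq C .
\]

Let $N$ be the set of points of depth at most $M\eps^2$ whose direction is within $M\eps$ of $\theta$. The large constant $M$ is chosen below. Consider samples with the following properties:
\begin{itemize}
\item $d$ \emph{outer points} have directions $\theta_1,\dotsc,\theta_d$ and depths in $[\eps^2,2\eps^2]$;
\item one \emph{central point} has direction $\theta_0$;
\item the remaining points avoid $N$, and their hull contains $(1-\eta_0)B^d$.
\end{itemize}
Since $\vol_d(N)=O(1/n)$, the last property has probability at least $c$.

We claim that the points active in direction $\theta$ or $\theta_0$ lie in $N$, with or without the central point. The ray meets the simplex spanned by the outer points, so the boundary point $x$ has depth $O(\eps^2)$. The outer points are within $O(\eps^2)$ of the tangent hyperplane of $K_\psi$ on this ray, and they enclose $x$ at distance comparable to $\eps$. As they lie in the supporting ball, its normal at $x$ differs from the normal of $K_\psi$ by $O(\eps)$. Comparison with the tangent ball of radius $R_1$ gives $t\leq C\eps^2$ in the proof of Lemma~\ref{lem:loss}. The constant does not depend on $M$, so fact (i) proves the claim for large $M$. It also gives $\ell\leq C\eps$.

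Let $s_*$ be the $s$-coordinate of the boundary point in direction $\theta_0$ of the hull of all points except the central one. By the claim and Lemma~\ref{lem:balls}, this point lies in the hull of the outer points. Its depth is therefore between $\eps^2$ and $C\eps^2$. We place the central point at $s=s_*+a$ with $0<|a|\leq\eps^2/2$.

\emph{Step 2: the weight of the central point jumps.} Let $\mu_0(a),\dotsc,\mu_d(a)$ be the weights of Lemma~\ref{lem:move} in direction $\theta$, with weight $0$ for inactive points. Projecting the first assertion of that lemma onto $\theta_0^\perp$ gives
\begin{equation}\label{eq:bary}
\mu_i(a)+\mu_0(a)\beta_i=\beta_i'+O(\eps),\qquad i=1,\dotsc,d .
\end{equation}
At most $d$ points are active. Hence either $\mu_0(a)=0$ and all outer points are active, or some outer point is inactive and $\mu_0(a)\geq1/2$.

For $a<0$ the central point is interior to the hull, so $\mu_0(a)=0$. Let $a>0$ and suppose that $\mu_0(a)=0$. Then the supporting sphere passes through all outer points. By the same barycentric argument, so does the supporting sphere at $(\theta_0,s_*)$ of the hull without the central point. Of the two $R$-balls with the outer points on their boundary, only one contains the origin, so the two spheres coincide. But then the central point lies outside the supporting ball, a contradiction. Thus $\mu_0(a)\geq1/2$ for $a>0$.

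\emph{Step 3: the gain in one pattern.} Let $s_a$ and $\Lambda_a$ denote $s(\theta)$ and $\Lambda_\theta$ when the central point is at $s_*+a$. The perturbed sample also arises from the configuration with parameter $-a$, by moving the central point by $\delta_0+2a$. Lemma~\ref{lem:move} therefore gives
\[
s'(\theta)\geq s_{-a}+\Lambda_{-a}(\delta)-C|a|-C\eps^2E^2 .
\]
Applied to a motion of the central point alone, it gives $s_{-a}\geq s_a-C|a|$. By \eqref{eq:Lambda} and \eqref{eq:bary},
\[
\Lambda_a(\delta)=\sum_{i=1}^d\beta_i'\delta_i+\mu_0(a)\,\eps^2\zeta+O(\eps^2E).
\]
If $a$ and $\zeta$ have opposite signs, Step 2 now shows that
\[
\Gamma_\theta\geq\bigl(\tfrac12\eps^2|\zeta|-C|a|-C\eps^2E\bigr)_+ .
\]

Let $\varpi(\zeta):=\max_{|\tau|\leq1}(\tau\zeta-\tau^2/2)$. This function is comparable to $\min\{\zeta^2,|\zeta|\}$ and satisfies $\varpi(\zeta+\zeta')\leq2\varpi(\zeta)+\zeta'^2$. Hence
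\[
\eps^{-2}\int_{|a|\leq\eps^2/2}\Gamma_\theta\dint a\geq c\eps^2\,\varpi\bigl((|\zeta|-CE)_+\bigr)\geq\eps^2\bigl(c\,\varpi(\zeta)-CE^2\bigr).
\]

\emph{Step 4: averaging.} Given $\theta$, a sample has the above form for at most $(d+1)!$ labellings, because $N$ then contains exactly $d+1$ points. These points have joint intensity comparable to $\eps^{-(m+2)(d+1)}$. Each direction ranges over a set of measure comparable to $\eps^m$, and each depth over an interval of length comparable to $\eps^2$. Let $\langle\cdot\rangle$ denote the mean over all patterns at $\theta$, integrated over $\theta\in\SS$. We obtain
\[
\int_\SS\EE[\mathbf 1_\cG\Gamma_\theta]\dint\theta\geq\eps^2\bigl(c\langle\varpi(\zeta)\rangle-C\langle E^2\rangle\bigr).
\]
The mean $\langle\cdot\rangle$ is rotation invariant. So \eqref{eq:omega} gives $\langle E^2\rangle\leq C(\cD(\delta)+\|\delta\|_2^2)$. For the same reason, if $t_i$ is the angle between $\theta_0$ and $\theta_i$, then
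\[
\langle\delta_0\zeta\rangle=\frac1{2\eps^2\,d\kappa_d}\Bigl\langle\sum_{i=1}^d\beta_i\,\omega_\delta(t_i)^2\Bigr\rangle\geq c\,\cD(\delta).
\]
For the inequality we used \eqref{eq:omega} and the fact that $t_1$ has density at least $c/\eps$ on an interval of length $c\eps$. It remains to insert $\varpi(\zeta)\geq T\delta_0\zeta-T^2\delta_0^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Insert Lemmas~\ref{lem:loss} and~\ref{lem:gain} into \eqref{eq:split}. Their constants do not depend on $\eta$, once $\eta$ is small. Choose $T$ so large that the coefficient of $\eps^2\cD(\delta)$ is at most $-1$. Then decrease $\eta$ so that $T\|\delta\|_\infty\leq1$.
\end{proof}

\section{Smooth perturbations of the ball}\label{sec:smooth}

Let $\cP$ be the sum of finitely many spaces of spherical harmonics, all of degree at least $2$. In this section $c$ and $C$ may depend on $\cP$.

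\begin{proposition}\label{prop:smooth}
There is $c_0>0$, independent of $\cP$, such that
\[
W_n(K_\psi)\leq W_n(B^d)-c_0\eps^2\|\nabla\psi\|_2^2+Ce^{-cn}
\]
for all $n\geq n_\cP$ and all $\psi$ in a neighbourhood of $0$ in $\cP$ that does not depend on $n$.
\end{proposition}

\begin{proof}
We show that, up to an error $O(e^{-cn})$, the functions $\psi\mapsto\eps^{-2}W_n(K_\psi)$ are bounded in $C^{2,1}$ near $0$.

\emph{Step 1: a local formula.} At the boundary point of $K_\psi$ in direction $\theta$, take Cartesian coordinates $(x,y)$ whose $y$-axis is the inner normal and which depend smoothly on $\psi$. Locally the boundary is the graph of a function $f=f_{\theta,\psi}$. This function and its derivatives in $\psi$ up to order three are $O(|x|^2)$.

Let $b_p$ be the function whose graph is the lower hemisphere of radius $R$ with $b_p(0)=0$ and $\nabla b_p(0)=p$. Fix $\lambda<\lambda'<\lambda''<1$. If $\ell_0$ and $\psi$ are small, then for $|x|,|p|\leq\ell_0$,
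\begin{equation}\label{eq:sandwich}
\langle p,x\rangle\leq b_p(x)\leq\langle p,x\rangle+\tfrac{\lambda'}2|x|^2,\qquad f(x)\geq\tfrac{\lambda''}2|x|^2 .
\end{equation}
Write the sample points in the slab $\{|x|\leq\ell_0,\ 0\leq y-f(x)\leq\ell_0\}$ as $(x_i,y_i)$ with $y_i=f(x_i)+h_i$. The law of the configuration $(x_i,h_i)_i$ does not depend on $\psi$. Define
\[
D:=\max_{|p|\leq\ell_0}\min_i\bigl(y_i-b_p(x_i)\bigr),
\]
and $D:=0$ if the slab is empty. Taking $p=0$ shows that $D\geq0$. As a function of the heights $y_i$, the quantity $D$ is $1$-Lipschitz in the maximum norm. It increases by $a$ if all heights do.

Suppose that the configuration surrounds at scale $t$. As in Section~\ref{sec:background}, \eqref{eq:sandwich} implies that $D\leq Ct^2$ and that every maximising $p$ has $|p|\leq Ct$. It also implies that the points with $|x_i|>Mt$ can be deleted without changing $D$, for a suitable constant $M$. This holds for all small $\psi$ at once, and it stays true if points are added to the slab. Let $t$ be the least scale of the form $2^j\eps$, $j\geq0$, at which the configuration surrounds, and put $\ell:=\min\{Mt,\ell_0\}$, with $\ell:=\ell_0$ if there is no such scale. Then
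\begin{equation}\label{eq:moments}
\EE\ell^k\leq C_k\eps^k\quad\text{for all }k,
\end{equation}
also for samples of size $n-1$ and $n-2$.

With probability $1-O(e^{-cn})$, the radius $\ell$ is below any prescribed constant and the hull contains any prescribed inner parallel body of $K_\psi$. In that case the maximising sphere cuts off a cap inside the slab, so its ball contains the whole sample. Conversely, the supporting ball at the first point of the hull on the $y$-axis is one of the competitors in the definition of $D$. Hence $D$ is the height of this point. In normal coordinates the missed volume is $\int_{\partial K_\psi}\int_0^D\prod_i(1-k_i\tau)\dint\tau\dint S$. It follows that
\[
\eps^{-2}W_n(K_\psi)=\widetilde W_n(\psi)+O(e^{-cn}),\qquad
\widetilde W_n(\psi):=\eps^{-2}\sum_{k=1}^d\int_\SS a_k(\theta,\psi)\,\EE D^k\dint\theta .
\]
The coefficients $a_k$ are smooth and independent of $n$, and $\widetilde W_n$ is rotation invariant.

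\emph{Step 2: derivatives.} Let $\psi$ move along a line in $\cP$ with unit speed. Write $\dot f_i$ and $\ddot f_i$ for the derivatives of $f(x_i)$, and $\partial_i$ for $\partial/\partial y_i$. Condition on the set of points in the slab and on their positions $x_i$. Then $\EE D^k$ becomes the mean of a continuous function over a translated cube. Such a mean has continuous derivatives $\partial_i$, and $\partial_i\partial_j$ for $i\neq j$. The identity $\sum_j\partial_jD^k=kD^{k-1}$ expresses $\partial_i^2$ through these. Consequently the first derivative of $\EE D^k$ is $\EE\sum_i\dot f_i\partial_iD^k$, and the second is
\begin{equation}\label{eq:second}
\EE\sum_i\bigl(\ddot f_i\,\partial_iD^k+k\dot f_i^2\,\partial_iD^{k-1}\bigr)-\frac12\,\EE\sum_{i\neq j}(\dot f_i-\dot f_j)^2\,\partial_i\partial_jD^k .
\end{equation}

Here each $\partial_i$ is integrated out over $h_i$. Let $\Delta_x$ denote the value with an additional point at $(x,h)=(x,\ell_0)$, minus the value with an additional point at $(x,0)$. Then a single sum takes the form
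\[
\EE\sum_i\varphi(x_i)\,\partial_iD^k=\eps^{-m-2}\int\varphi(x)\,\EE[\Delta_xD^k]\dint x,
\]
where the last expectation refers to $n-1$ points. A double sum becomes $\frac{n-1}n\eps^{-2m-4}$ times a double integral of $\EE[\Delta_x\Delta_{x'}D^k]$, with $n-2$ points.

These differences vanish if $|x|>\ell$ or $|x'|>\ell$. For $k\geq1$, each value of $D^k$ in them is bounded by $C\ell^2$ and is Lipschitz in $\psi$ with constant $C\ell^2$. Since $\dot f$, $\ddot f$ and their derivatives in $\psi$ are $O(|x|^2)$, the first derivative, the expression \eqref{eq:second} and its Lipschitz constant in $\psi$ are all bounded by
\[
C\eps^{-m-2}\,\EE\ell^{m+4}+C\eps^{-2m-4}\,\EE\ell^{2m+6}\leq C\eps^2 .
\]
Here we used \eqref{eq:moments}. Thus $\widetilde W_n$ is bounded in $C^{2,1}$.

\emph{Step 3: the Hessian.} By Theorem~\ref{thm:limit}, $\widetilde W_n(\psi)\to c_d\as^R(K_\psi)$ pointwise. By Step 2 and the Arzel\`a--Ascoli theorem, the Hessians at $0$ converge as well. The gradient of $\widetilde W_n$ at $0$ vanishes, because $\cP$ contains no non-zero rotation invariant element.

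The second variation of surface area at constant volume \cite{Fug} is
\[
S(K_\psi)-S(B^d)=\frac12\int_\SS\bigl(|\nabla\psi|^2-m\psi^2\bigr)\dint\theta+O(\|\psi\|_2^3).
\]
On $\cP$ we have $\|\nabla\psi\|_2^2\geq2d\|\psi\|_2^2$, so the quadratic term is at least $\frac14\|\nabla\psi\|_2^2$. By \eqref{eq:deficit}, the quadratic term of $c_d\as^R(K_\psi)$ is therefore at most $-2c_0\|\nabla\psi\|_2^2$, where $c_0>0$ depends only on $d$ and $R$. Taylor's formula for $\widetilde W_n$ completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the inequality in a fixed neighbourhood of the ball.

\begin{proposition}\label{prop:local}
There are $\eta_1,c>0$ and $n_1$ such that
\[
W_n(K_\phi)\leq W_n(B^d)-c\,\eps^2\|\phi\|_2^2
\]
whenever $n\geq n_1$, $\|\phi\|_{\Lip}\leq\eta_1$, and $\phi$ is orthogonal to the spherical harmonics of degrees $0$ and $1$.
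\end{proposition}

\begin{proof}
\emph{Step 1: averaging over small rotations.} Let $U\in\mathrm{SO}(d)$ be random, with density proportional to $(d+\tr U)^J$. Put
\[
\psi:=\EE_U[\phi\circ U],\qquad\delta_U:=\phi\circ U-\psi .
\]
The density is a polynomial, so $\psi$ lies in a space $\cP$ as in Section~\ref{sec:smooth} that depends only on $J$. In particular $\|\psi\|_{C^2}\leq C_J\eta_1$.

The law of $U$ is invariant under conjugation and concentrates at the identity as $J\to\infty$. So the mean square angle $\tau_J^2$ between $\theta$ and $U\theta$ tends to $0$, and \eqref{eq:omega} gives
\[
\EE_U\|\delta_U\|_2^2\leq\EE_U\|\phi\circ U-\phi\|_2^2\leq2(\tau_J^2+\eps^2)\,\cD(\phi).
\]
Also $\cD(\phi)=\cD(\phi\circ U)\leq2\cD(\delta_U)+2\|\nabla\psi\|_2^2$.

Apply Proposition~\ref{prop:concave} to $\phi\circ U$ and $\psi$, and average over $U$. The left-hand side equals $W_n(K_\phi)$ for every $U$, and the linear term disappears because $\EE_U\delta_U=0$. Together with Proposition~\ref{prop:smooth} this yields
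\[
W_n(K_\phi)-W_n(B^d)\leq\eps^2\Bigl(-\tfrac12\min\{c_0,1\}+C(\tau_J^2+\eps^2)\Bigr)\cD(\phi)+O(e^{-cn}).
\]
The constants $c_0$ and $C$ do not depend on $J$. We fix $J$ large, then $\eta_1$ small and $n_1$ large, and obtain
\begin{equation}\label{eq:almost}
W_n(K_\phi)\leq W_n(B^d)-c\,\eps^2\|\phi\|_2^2+Ce^{-cn}.
\end{equation}
If $\|\phi\|_\infty\geq n^{-5}$, the Lipschitz bound gives $\|\phi\|_2^2\geq cn^{-5(m+2)}$. The exponential term can then be absorbed.

\emph{Step 2: very small perturbations.} It remains to treat $\|\phi\|_\infty<n^{-5}$. Let $g(x)$ and $k(x,y)$ be the expected volumes of the hull when one point, respectively two points, are fixed and the others are uniform in $B^d$. Near $B^d$, both functions are bounded and Lipschitz, uniformly in $n$. Translation invariance of the volume gives
\[
\nabla g(x)=-\frac{n-1}{\kappa_d}\int_\SS k(x,y)\,y\dint y .
\]
So the radial function $g$ has a gradient with Lipschitz constant $Cn$.

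Expand the product measure on $K_\phi^n$ in powers of the signed density $(\mathbf 1_{K_\phi}-\mathbf 1_{B^d})/\kappa_d$, whose total variation is $\|\phi\|_1/\kappa_d$. Since $\phi$ has mean zero, for $\|\phi\|_\infty\leq1/n$ we get
\begin{equation}\label{eq:taylor}
W_n(B^d)-W_n(K_\phi)=Q_n(\phi)+O\bigl(n^3\|\phi\|_\infty\|\phi\|_2^2\bigr),
\end{equation}
where, for some number $a_n$,
\[
Q_n(\phi):=a_n\|\phi\|_2^2+\binom n2\kappa_d^{-2}\int_\SS\int_\SS k(\theta,\theta')\phi(\theta)\phi(\theta')\dint\theta\dint\theta' .
\]
By the Funk--Hecke theorem, $Q_n$ is diagonal on spherical harmonics. Let $Q_{n,j}$ be its eigenvalue in degree $j$. The kernel $k$ is bounded, and for $d\geq3$ the harmonics of degree $j$ form a space of dimension at least $j$. The Hilbert--Schmidt bound therefore gives
\begin{equation}\label{eq:HS}
|Q_{n,j}-a_n|\leq Cn^2j^{-1/2}.
\end{equation}

Let $2\leq j\leq n^8$, and let $Y$ be a harmonic of degree $j$ with $\|Y\|_2=1$. Then $\|Y\|_{\Lip}\leq Cj^d$. Comparing \eqref{eq:almost} and \eqref{eq:taylor} for $n^{-8d-5}Y$ gives $Q_{n,j}\geq c\eps^2$, because $n^{-2}=o(\eps^2)$. For $j>n^8$, \eqref{eq:HS} shows that $Q_{n,j}$ differs from $Q_{n,n^8}$ by $O(n^{-2})$. Hence $Q_n(\phi)\geq c\eps^2\|\phi\|_2^2$ for all admissible $\phi$. For $\|\phi\|_\infty<n^{-5}$, the claim now follows from \eqref{eq:taylor}.
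\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, let $r=1<R$. Translate $K$ so that the origin minimises $z\mapsto\int_K|x-z|\dint x$. Then $\int_Kx/|x|\dint x=0$. This minimiser is unique and depends continuously on $K$. The $R$-ball-convex bodies of volume $\kappa_d$ in this position have diameter at most $2R$, and by Blaschke's selection theorem they form a compact family.

If $K$ lies in a sufficiently small open Hausdorff neighbourhood of $B^d$, then convexity gives $K=K_\phi$ with $\|\phi\|_{\Lip}\leq\eta_1$. The volume and the position of $K$ mean exactly that $\phi$ is orthogonal to the harmonics of degrees $0$ and $1$. Since $\kappa_d\,\mathcal A(K)\leq\|\phi\|_1\leq C\|\phi\|_2$, Proposition~\ref{prop:local} proves the theorem for these bodies.

The remaining bodies form a compact family $\mathcal K$ that contains no ball. Choose $K_n\in\mathcal K$ for which $\eps^{-2}W_n$ is within $1/n$ of its supremum over $\mathcal K$. Pass to a subsequence that realises the upper limit and converges to some $K\in\mathcal K$. Theorems~\ref{thm:limit} and~\ref{thm:iso} give
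\[
\limsup_{n\to\infty}\,\sup_{\mathcal K}\eps^{-2}W_n\leq c_d\as^R(K)<c_d\as^R(B^d)=\lim_{n\to\infty}\eps^{-2}W_n(B^d).
\]
So for large $n$ we have $W_n\leq W_n(B^d)-c\eps^2$ on all of $\mathcal K$. As $\mathcal A\leq2$, the proof is complete.
\end{proof}

\section{Closing discussion}\label{sec:discussion}

The proof uses compactness and does not give a value for $n_0$. Its constants degenerate as $R/r\to1$, where the caps cut off by $R$-balls are no longer small. They also degenerate as $R/r\to\infty$, where all ellipsoids become extremal.

\begin{question}[small samples and higher moments]
Let $d\geq3$. Does the ball minimise $\EE\vol_d([K]_n^R)^k$ at given volume for all $n\geq3$ and all $k\geq1$?
\end{question}

The case $n=d=3$, $k=1$ with $R\to\infty$ already contains a problem that we cannot solve. It asks whether the ball minimises the expected product of the area of a random triangle and the sum of its squared side lengths.

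\begin{question}[the opposite extremum]
Which $R$-ball-convex bodies of given volume maximise $\EE\vol_d([K]_n^R)$ for large $n$?
\end{question}

Theorem~\ref{thm:limit} does not decide this, since $\as^R$ vanishes on every finite intersection of $R$-balls. For surface area, the opposite extremum was recently determined in all dimensions by Drach and Tatarko \cite{DT}: it is the intersection of two balls.

\end{document}
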